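# Singular Riemannian and polar foliations on exotic spheres in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge proved that every homotopy sphere of dimension n ≥ 5 has the same isoparametric foliations of codimension one as the standard sphere. We determine what happens in every codimension q. A homotopy sphere has the same singular Riemannian foliations of codimension q as the standard sphere if and only if it lies in the q-th Gromoll group. The correspondence preserves transverse metrics, volumes and basic mean curvature. Thus Ge's theorem extends to codimension two and fails in codimension three. Polar foliations behave differently: no exotic sphere, with any metric, admits a nontrivial polar foliation of codimension at least two.

## 1. Introduction

Throughout, $n\ge5$, $1\le q\le n-1$ and $d=n-q$. We write $\Theta_n$ for the group of oriented homotopy $n$-spheres.

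A *singular Riemannian foliation* (SRF) is a singular foliation admitting an *adapted* metric, one for which a geodesic perpendicular to one leaf is perpendicular to all leaves it meets. The leaves of maximal dimension form the *regular part*, which is open, dense and connected [Mo]. Isoparametric foliations of codimension one have two standard generalizations.

* An SRF is *generalized isoparametric* if, for some adapted metric, the mean curvature form $\kappa$ of the regular leaves is basic.
* It is *polar* if, for some adapted metric, every regular point lies on a *section*. This is a complete, totally geodesic, immersed submanifold of complementary dimension that meets the leaves orthogonally.

In codimension one every SRF is polar.

### Previously known results

Building on Qian–Tang [QT], Ge [Ge, Theorem 1.1] proved that the isoparametric foliations of codimension one on any $\Sigma\in\Theta_n$ correspond bijectively to those on $\mathbb S^n$, with the same disk bundles. As in his proof, foliations are taken up to orientation-preserving foliated diffeomorphism. Still in codimension one, DeVito and Kerin [DK] restricted the singular leaves in even dimensions. Krannich, Lytchak and Radeschi [KLR] found infinitely many inequivalent foliations on a fixed sphere and proved a finiteness theorem under geometric bounds.

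In higher codimension, Lytchak and Wilking [LW] determined the possible dimensions of regular Riemannian foliations on homotopy spheres. Ge and Radeschi [GR] showed that an exotic 4-sphere has no nontrivial SRF. Polar foliations of the *round* sphere are understood through Dadok [Da], Terng [Te] and Thorbergsson [Th]. Fang, Grove and Thorbergsson [FGT] proved that a polar *group action* of cohomogeneity at least two on a closed simply connected *positively curved* manifold is equivalent to one on a rank one symmetric space.

To my knowledge, Ge's correspondence has not been extended beyond codimension one, and Theorem B below is new even for group actions.

### New results

Let $\mathcal G_q$ be the group of compactly supported diffeomorphisms of $\mathbb R^{q-1}\times\mathbb R^d$ of the form $\phi(x,y)=(x,\phi_x(y))$. Such a $\phi$ extends to $\mathbb S^{n-1}$ and defines a twisted sphere $\Sigma_\phi$. These spheres form the *Gromoll group* $\Gamma^n_q\subset\Theta_n$, the image of $\pi_{q-1}\mathrm{Diff}_\partial(D^d)$ [Gr, CS]. The groups decrease with $q$. By Smale and Cerf [Ce], $\Gamma_1^n=\Gamma^n_2=\Theta_n$.

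The leaf orientations of an SRF form a double cover of its regular part. A *marking* is a component of this cover. It is an orientation of the regular foliation if one exists, and no extra datum otherwise.

For a closed connected oriented $n$-manifold $N$, let $\mathrm{Fol}_q(N)$ be the set of marked SRFs of codimension $q$, up to foliated diffeomorphisms preserving orientation and marking. Let $\mathcal O_q$ be the orbit foliation of $SO(d+1)$ on $\mathbb S^n\subset\mathbb R^q\times\mathbb R^{d+1}$.

**Theorem A.** *For $\Sigma\in\Theta_n$ the following are equivalent.*

1. *$\Sigma\in\Gamma^n_q$.*
2. *For every $N$ there is a bijection $\mathrm{Fol}_q(N)\to\mathrm{Fol}_q(N\#\Sigma)$ under which corresponding foliations are foliated homeomorphic.*
3. *$\Sigma$ carries an SRF foliated homeomorphic to $\mathcal O_q$.*

*When these hold, the bijection can be chosen with the following properties.*

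(a) *Fix a marked SRF on $N$, an adapted metric, a regular point $p$ and a neighbourhood $U$ of $p$. The corresponding foliation has an adapted metric for which there is a bi-Lipschitz homeomorphism $h:N\to N\#\Sigma$ mapping each leaf diffeomorphically onto a leaf. The map $h$ is a diffeomorphism off $p$ and preserves the metric tensor outside $U$. It preserves the transverse metric, the volume and the leafwise volume.*

(b) *If $\kappa$ is basic, $h$ also preserves $\kappa$. Hence the bijection restricts to one between generalized isoparametric foliations.*

(c) *If $q\le n-2$ and $\Sigma\in\Gamma^n_{q+1}$, the bijection descends to unmarked foliations, up to orientation-preserving foliated diffeomorphism.*

For $q=1$, parts (a)–(c) apply to every $\Sigma$ and give Ge's theorem with added metric control. Weiss [We] showed that $\Gamma^n_3\ne\Theta_n$ for $n=7,11,15$; see [CS, Appendix].

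**Corollary.** *Statement 2 holds for every homotopy sphere when $q\le2$. For $n=7,11,15$ and each $q\ge3$, it fails for some homotopy $n$-sphere.*

**Theorem B.** *Let $M$ be a homotopy $n$-sphere with a polar foliation of codimension $2\le q\le n-1$, for an arbitrary metric. Then $M$ is diffeomorphic to $\mathbb S^n$. Moreover, the regular leaves are diffeomorphic to an isoparametric submanifold of a Euclidean space, and the singular leaves to focal manifolds of it.*

Together with Ge's theorem, this identifies *all* nontrivial polar foliations of an exotic sphere with the codimension one foliations of $\mathbb S^n$. In particular, a nontrivial polar action of a compact connected Lie group on an exotic sphere has cohomogeneity at most one.

**Sources of ideas.** Section 2 is a fibrewise form of Ge's regluing. Using Gromoll groups to alter fibre bundles is classical (compare [ABK]). Section 3 parallels work of Wrazidlo [Wr] and Saeki [Sa] on special generic maps. Section 5 uses the push-pull operators of Demazure and Bernstein–Gelfand–Gelfand. Section 7 adapts the method of pulling back a linear model, used for group actions by Bredon, Davis and the Hsiangs.

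## 2. Twisting a foliation at one point

We prove 1 ⇒ 2 and (a)–(c). Write points of $\mathbb R^n$ as $(b,y)\in\mathbb R^q\times\mathbb R^d$, with $b=(x,t)\in\mathbb R^{q-1}\times\mathbb R$. Fix a marked SRF $\mathcal F$ on $N$.

A *box* is an orientation-preserving embedding $c$ of a ball about $0$ into the regular part that maps each slice $\{b=\text{const}\}$ into a leaf. It is *positive* if the leaf orientation $dy$ at $c(0)$ belongs to the marking.

A *cone map* is a homeomorphism $H$ of $\mathbb R^n$ that fixes $0$, preserves $b$, and is an orientation-preserving diffeomorphism off $0$. A family $H_s$ is *smooth* if $(z,s)\mapsto(H_s(z),s)$ is a homeomorphism, and a diffeomorphism off $z=0$.

For a positive box $c$, let $N(c,H)$ be the space $N$ with the following smooth structure. Keep the old charts on $N\setminus\{c(0)\}$, and use the parametrization $c\circ H$ near $c(0)$. The same partition $\mathcal F$ is a smooth singular foliation of $N(c,H)$. It inherits an orientation and a marking, and $c\circ H$ is a positive box.

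**Lemma 2.1.** *Up to equivalence, the marked foliated manifold $N(c,H)$ is independent of $c$. It is also unchanged when $H$ varies in a smooth family.*

*Proof.* In a foliation chart a box has the form $(b,y)\mapsto(u(b),v(b,y))$. Translation and rescaling join its germ to its derivative. That derivative is block triangular with positive determinant. Such matrices form two components, distinguished by the leaf orientation. Since the marking is connected, any two germs of positive boxes are joined by a smooth path $c_s$ of positive boxes.

Give $N\times[0,1]$ its usual smooth structure off the arc $\{(c_s(0),s)\}$. Near the arc, use the parametrization $(z,s)\mapsto(c_sH_s(z),s)$. The projection to $[0,1]$ is then a proper submersion with fibres $N(c_s,H_s)$.

Let $\pi$ be a local submersion to $\mathbb R^q$ defining $\mathcal F$. Since $H_s$ preserves $b$, the map $(\pi,s)$ is a smooth submersion in the new structure. So near each point of the arc there is a smooth vector field killed by $d\pi$ and projecting to $\partial_s$. Patch these fields with the field $\partial_s$ away from the arc.

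The resulting flow gives a diffeomorphism $N(c_0,H_0)\to N(c_1,H_1)$ preserving each leaf. If the patches are small, it is the identity on a nonempty open set. It therefore preserves orientation and marking. ∎

Hence twisting by $H$ is well defined on equivalence classes. Its inverse is twisting by $H^{-1}$, because
$$N(c,H)(c\circ H,H^{-1})=N.$$

For $\phi\in\mathcal G_q$ define
$$H_\phi(x,t,y)=\begin{cases}(x,\,t,\,t\phi_{x/t}(y/t)),&t>0,\\ (x,t,y),&t\le0.\end{cases}$$
This cone map is supported in a cone $K=\{|(x,y)|\le Rt\}$, and its inverse is $H_{\phi^{-1}}$. It is positively homogeneous of degree one, hence bi-Lipschitz. It restricts to a diffeomorphism of every slice, including $b=0$.

On the sphere of rays, $H_\phi$ induces $\phi$ on the upper hemisphere and the identity elsewhere. Thus $N(c,H_\phi)$ arises by removing a disk from $N$ and regluing it by $\phi$, so it is $N\#(\pm\Sigma_\phi)$. Given $\Sigma\in\Gamma_q^n$, choose $\phi$ so that the result is $N\#\Sigma$.

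By Moser's argument we may assume that every $\phi_x$ preserves $dy$. Indeed, the compactly supported Poincaré lemma gives $\phi_x^*dy-dy=d\eta_x$, with $\eta$ smooth and compactly supported in $(x,y)$. Let $\psi_s\in\mathcal G_q$ be the flow of the vertical field whose contraction with $dy+s\,d\eta_x$ is $-\eta_x$. Then $\phi\psi_1$ is isotopic to $\phi$ and preserves $dy$.

**The metric.** Let $g$ be adapted, and choose a positive box $c$ centred at $p$. If the leafwise volume form is $\rho\,dy$, replace $y_1$ by $\int_0^{y_1}\rho\,dy_1$, so that it becomes $dy$.

Put $g^0=c^*g$ and $g^1=H_\phi^*g^0$. Thus $g^1$ is the old metric in the new chart, defined off $0$. The two metrics agree outside $K$. Each $g^j$ is determined by three data:

* the transverse metric $\bar g(b)$, common to both;
* a leafwise metric $k^j$, with $\det k^j=1$;
* horizontal lifts $\partial_{b_i}+Y_i^j$, with $Y^j_i$ vertical.

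Let $\chi(t)\in[0,1]$ be smooth, equal to $0$ for $t\le\delta$ and to $1$ for $t\ge2\delta$. Define $g'$ by the data
$$\bar g,\qquad k'=\frac{(1-\chi)k^0+\chi k^1}{\det((1-\chi)k^0+\chi k^1)^{1/d}},\qquad Y_i'=(1-\chi)Y_i^0+\chi Y_i^1 .$$
It equals $g^0$ near $0$, and equals $g^1$ outside the compact set $K\cap\{t\le2\delta\}$. For small $\delta$ it therefore extends to a smooth metric on $N(c,H_\phi)$ that equals $g$ outside $U$.

In the box, projection to $b$ is a Riemannian submersion for $g'$. Being adapted is a local condition, so $g'$ is adapted. This proves statement 2 and (a), with $h$ the identity of the underlying space.

By the first variation formula, $\kappa^j(\partial_{b_i})=-\operatorname{div}_yY_i^j$. As $\chi$ is independent of $y$, we get $\kappa'=(1-\chi)\kappa^0+\chi\kappa^1$. If $\kappa$ is basic, then $\kappa^1=H_\phi^*\kappa^0=\kappa^0$, so $\kappa'=\kappa^1$. The same applies to the inverse twist. This proves (b).

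For (c), choose a volume-preserving $\phi\in\mathcal G_{q+1}\subset\mathcal G_q$, so that $H=H_\phi$ also preserves $y_1$. Let $r_\theta$ be the rotation by $\theta$ of the $(t,y_1)$-plane. Then $r_\theta Hr_\theta^{-1}$ is a smooth family of cone maps. The box $c\,r_\pi$ is positive for the opposite marking, and as oriented foliated manifolds
$$N(c\,r_\pi,H)=N(c,r_\pi Hr_\pi^{-1})\cong N(c,H).$$
So the unmarked result of the twist does not depend on the marking. The same holds for its inverse, which proves (c).

## 3. The converse

Clearly 2 ⇒ 3. Assume 3. Since $\Gamma_1^n=\Theta_n$, we may assume $q\ge2$.

The point leaves form a smooth submanifold $P\subset\Sigma$ [Mo], homeomorphic to $\mathbb S^{q-1}$. Its normal bundle $\nu$ has rank $d+1$. The other leaves are compact and $d$-dimensional. They have trivial holonomy, since this is a topological property.

For an adapted metric, the distance to each point leaf is constant along leaves. So each regular leaf near $P$ lies in a distance sphere in a single fibre of $\nu$. By dimension, it equals that sphere.

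By Reeb stability, the complement of a small open tube about $P$ is a smooth $\mathbb S^d$-bundle over a compact manifold $B$ with $\partial B=P$. The manifold $B$ is a deformation retract of the leaf space $D^q$, hence contractible. Therefore
$$\Sigma=(B\times\mathbb S^d)\cup_f D(\nu)$$
for a smooth family of diffeomorphisms $f_x:\mathbb S^d\to S(\nu_x)$, $x\in P$.

Let $e_0,\dots,e_d$ be the standard basis of $\mathbb R^{d+1}$. Applying Gram–Schmidt to $f_x(e_0),d_{e_0}f_x(e_1),\dots,d_{e_0}f_x(e_d)$ trivializes $\nu$. In this trivialization $f$ takes values in the group of diffeomorphisms that fix $e_0$ and whose derivative there is triangular with positive diagonal. The inclusion of $\mathrm{Diff}_\partial(D^d)$ into this group is a weak equivalence. This is the standard splitting $\mathrm{Diff}(\mathbb S^d)\simeq O(d+1)\times\mathrm{Diff}_\partial(D^d)$; see [ABK].

Changing the trivialization over $B$ by a constant, assume that some $f_x$ is the identity. Collapsing the complement of a coordinate ball is a homotopy equivalence $P\to\mathbb S^{q-1}$. So $f$ is smoothly homotopic to an element $\phi\in\mathcal G_q$, supported over that ball.

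Thus $\Sigma$ arises from $\Sigma_0=\partial(B\times D^{d+1})$ by regluing along a hypersurface by $\phi$, which is supported in a disk. Hence $\Sigma\cong\Sigma_0\#(\pm\Sigma_\phi)$ [Ge, proof of Theorem 4.1]. The homotopy sphere $\Sigma_0$ bounds a contractible manifold, so it is standard by the h-cobordism theorem. Therefore $\Sigma\in\Gamma^n_q$. This proves Theorem A. ∎

## 4. Preliminaries on polar foliations

From now on $M$ is as in Theorem B, so $1\le d\le n-2$. Let $L$ be a regular leaf. We compute the homology of $L$, embed $L$ as a Euclidean isoparametric submanifold, and use this model to build an acyclic framed filling of $M$.

We use five known facts. The first three, and the last, also hold for the parallel foliation of a compact isoparametric submanifold of Euclidean space.

**(P1) The quotient** ([AT], [Ly], [A2, Theorem 2.4]; for reflection groups, [D1]). The leaves are compact and the regular ones have trivial holonomy. The leaf space is $X/W$, where $X$ is the universal cover of a section and $W$ is a discrete reflection group. Each reflection $\alpha$ has a connected totally geodesic wall $X_\alpha$ separating $X$. The singular leaves correspond to points of walls.

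A closed chamber $\Delta$ is a strict fundamental domain. The reflections in its faces $\Delta_s=\Delta\cap X_s$ form a set $S$ of Coxeter generators. The stabilizer $W_a$ of $a\in\Delta$ is generated by $J(a)=\{s:a\in\Delta_s\}$. Finally, $\Delta_s\cap\Delta_t\neq\emptyset$ exactly when $st$ has finite order.

Let $n_\alpha$ be the unit normal of $X_\alpha$ pointing to the side containing $\Delta$. For $a\in X$, let $R_a$ be the set of reflections fixing $a$, and put $T_a^1=\operatorname{span}\{n_\alpha:\alpha\in R_a\}$.

**(P2) Equifocality** [A1]. There is a smooth map $\Phi:L\times X\to M$ such that $\Phi(x,\cdot)$ is the section through $x$. Each $\Phi_a=\Phi(\cdot,a)$ is a fibre bundle onto the leaf $L_a$ over $a$, and is a diffeomorphism if $a$ is regular.

**(P3) Slices** ([A1], [AT], [PT]). Let $z\in L_a$, let $\nu_z$ be the normal space of $L_a$, and put $Y=\Phi_a^{-1}(z)$. For $x\in Y$ let $\iota_x:T_aX\to\nu_z$ be the derivative of $\Phi(x,\cdot)$.

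Under $\exp_z$, the foliation induces an isoparametric foliation of $\nu_z$ with sections $\iota_x(T_aX)$ and Weyl group $W_a$. For regular $b\in T_a^1$, the map $x\mapsto\iota_xb$ embeds $Y$ as a connected full isoparametric submanifold of a subspace $V_z\subset\nu_z$, with normal spaces $\iota_xT_a^1$.

Its curvature distributions give $TY=\bigoplus_{\alpha\in R_a}E_\alpha$, and
$$d(x\mapsto\iota_xb)(\xi)=\langle b,n_\alpha\rangle\,\theta_x(\xi)\qquad(b\in T_aX,\ \xi\in E_\alpha).\tag{4.1}$$
Here $\theta_x$ is injective, and the spaces $\theta_xE_\alpha$ and $\iota_x(T_aX)$ are mutually orthogonal. The map $x\mapsto\iota_xn_\alpha$ identifies each leaf of $E_\alpha$ with the unit sphere of a linear subspace.

Put $g_\alpha(\xi,\xi)=|\theta_x\xi|^2$ on $E_\alpha$, and let $m_\alpha\ge1$ be the rank of $E_\alpha$. Since $m_\alpha$ is the drop in leaf dimension at a generic point of $X_\alpha$, it is invariant under conjugation.

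**Lemma 4.1.** *The subbundle $E_\alpha\subset TL$ and its metric $g_\alpha$ do not depend on $a\in X_\alpha$.*

*Proof.* If $a'\in X_\alpha$ is near $a$ and lies on no other wall, then (4.1) gives $E_\alpha=\ker d\Phi_{a'}$. Such points are dense in $X_\alpha$. So $E_\alpha$ is locally constant in $a$, hence constant.

If $x,x'$ lie in one leaf of $E_\alpha$, then $\Phi(x,\cdot)$ and $\Phi(x',\cdot)$ agree on $X_\alpha$. The fields $\iota_xn_\alpha$ and $\iota_{x'}n_\alpha$ are parallel along this common map, so the angle between them is constant. This angle is the $g_\alpha$-distance from $x$ to $x'$. ∎

Call $J\subset S$ *admissible* if $J=J(a)$ for some $a\in\Delta$. Subsets of admissible sets are admissible. By Lemma 4.1 the fibration $\Phi_a$ depends only on $J$, and we write it as $p_J:L\to L_J$.

Let $K$ be a compact polyhedron with subpolyhedra $K_s$, $s\in S$, such that all the sets $J(a)=\{s:a\in K_s\}$ are admissible. Put $K^J=\bigcup_{s\in J}K_s$ and
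$$M(K)=(L\times K)/\!\sim,\qquad (x,a)\sim(x',a)\iff p_{J(a)}x=p_{J(a)}x'.$$
Then $\Phi$ identifies $M(\Delta)$ with $M$.

A *gallery* of type $(s_1,\dots,s_k)$ is a sequence $(x_0,\dots,x_k)$ in $L$ with $p_{s_i}x_{i-1}=p_{s_i}x_i$. The galleries of a given type starting at $x_0$ form an iterated sphere bundle, which maps to $L$ by the endpoint. All homology below has coefficients in $\mathbb F=\mathbb Z/2$.

**(P4) Bott–Samelson cycles** [HPT]. Let $Y$ be the fibre of $p_J$ through $x_0$. For each $w\in W_J$, take the reduced word determined by a generic segment from the Euclidean chamber to its $w$-translate. The corresponding gallery manifolds represent a basis of $H_*(Y)$.

These are the cycles of [HPT], with the segment folded into one chamber. For $|J|=2$, both reduced words of the longest element arise in this way.

**(P5) Extension** [AG, Theorem 1.2]. Smooth $W$-invariant functions and differential forms on $X$ extend to smooth basic ones on $M$. By invariant cutoffs this also holds on invariant open sets.

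## 5. The homology of the regular leaf

Let $A$ be the graded $\mathbb F$-algebra with generators $D_s$ of degree $m_s$, subject to $D_s^2=0$ and the braid relations of $W$. This nil-Coxeter algebra has a basis $\{D_w\}_{w\in W}$. The product $D_sD_w$ is $D_{sw}$ if $\ell(sw)>\ell(w)$, and is zero otherwise. Put
$$m(w)=\deg D_w,\qquad \mathrm{Des}(w)=\{s:\ell(sw)<\ell(w)\}.$$

Let $A_J$ be the subalgebra generated by the $D_s$ with $s\in J$. Then $A$ is a free left $A_J$-module. The quotient $A^J=\mathbb F\otimes_{A_J}A$ has as basis the $D_w$ with $\mathrm{Des}(w)\cap J=\emptyset$.

Let $C(\cdot)$ denote the complex of compactly supported rectifiable chains mod 2 with rectifiable boundary [Fe, 4.2.26 and 4.4]. Such a chain is a rectifiable set, up to null sets, and push-forward counts preimages mod 2. On manifolds this complex computes singular homology. For a smooth bundle $p$ with closed fibre, taking preimages defines a chain map $p^!$.

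**Lemma 5.1.** *The operators $D_s=p_s^!p_{s*}$ make $C(L)$ a differential graded $A$-module. For admissible $J$, the map $p_{J*}$ induces a quasi-isomorphism*
$$\mathbb F\otimes^{\mathbf L}_{A_J}C(L)\longrightarrow C(L_J).$$

*Proof.* We have $p_{s*}p_s^!=0$, since the image of a $k$-chain is a $(k+m_s)$-chain carried by a $k$-rectifiable set. So $D_s^2=0$, and $p_{J*}D_s=0$ for $s\in J$.

Suppose that $st$ has finite order $k\geq 2$. Then $J=\{s,t\}$ is admissible. Consider the manifold of all galleries of one of the two alternating types of length $k$. The corresponding product of operators is pull-back along $x_0$ followed by push-forward along $x_k$.

The map $(x_0,x_k)$ from this manifold to $L\times_{L_J}L$ is a map of bundles over $L$. By (P4), on each fibre it is a map of mod 2 degree one between closed manifolds of equal dimension. By Sard's theorem and Fubini's theorem, it pushes the preimage of any chain in $L$ forward to the preimage of that chain. Hence both alternating products equal $p_J^!p_{J*}$. This is the braid relation.

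For the second assertion, consider the maps $\mathbb F\otimes^{\mathbf L}_{A_J}C(p_J^{-1}U)\to C(U)$ for open $U\subset L_J$. If $U$ is contractible, (P4) says that $A_J\to C(p_J^{-1}U)$, $D\mapsto D[x_0]$, is a quasi-isomorphism for $x_0\in p_J^{-1}U$. So the assertion holds over $U$. Mayer–Vietoris induction over a finite good cover proves it over $L_J$. ∎

Fix $x_0\in L$. The map $D\mapsto D[x_0]$ induces compatible chain maps $A^J\to C(L_J)$, where $A^J$ has zero differential. Let $Q_J$ be their mapping cones, and put $Q=Q_\emptyset$. By Lemma 5.1,
$$Q_J\simeq\mathbb F\otimes^{\mathbf L}_{A_J}Q.\tag{5.1}$$

Triangulate $K$ compatibly with the $K_s$, and let $J(\sigma)=\{s:\sigma\subset K_s\}$. For a compatible system of complexes $B_J$, let $\mathrm{Tot}_K(B)$ be the total complex $\bigoplus_\sigma B_{J(\sigma)}[\dim\sigma]$.

The space $M(K)$ is glued from the pieces $L_{J(\sigma)}\times\sigma$, so $\mathrm{Tot}_K(C(L_\bullet))$ computes $H_*(M(K))$. The description of the basis of $A^J$ gives
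$$H_*(\mathrm{Tot}_K(A^\bullet))=\bigoplus_{w\in W}H_{*-m(w)}\big(K,K^{\mathrm{Des}(w)}\big).\tag{5.2}$$

**Lemma 5.2.** *The map $A_k\to H_k(L)$ is an isomorphism in every degree $k\le n-2$.*

*Proof.* If $Q$ is acyclic there is nothing to prove. Otherwise let $l$ be the least degree with $H_l(Q)\ne0$. Since $L$ is connected, $l\ge1$. It suffices to show that $l\ge n$.

The augmentation ideal of $A_J$ lies in positive degrees. So (5.1) and the bar resolution show that $H_k(Q_J)=0$ for $k<l$, and that $H_l(Q)\to H_l(Q_J)$ is an isomorphism. Triangulate $\Delta$ with an interior vertex $v$. As $\Delta$ is connected, the skeletal spectral sequence shows that the inclusion of $v$ induces an isomorphism
$$H_l(Q)\cong H_l(\mathrm{Tot}_\Delta Q_\bullet).$$

Now consider the exact sequence
$$H_l(M)\to H_l(\mathrm{Tot}_\Delta Q_\bullet)\xrightarrow{\ \partial\ }H_{l-1}(\mathrm{Tot}_\Delta A^\bullet).$$
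By naturality, $\partial$ factors as $H_l(Q)\to A_{l-1}\to H_{l-1}(\mathrm{Tot}_\Delta A^\bullet)$.

For $l=1$ the first map vanishes, because $A_0\cong H_0(L)$. The second map sends $D_w$ to $[v]\in H_0(\Delta,\Delta^{\mathrm{Des}(w)})$, which is zero for $w\ne1$. So it vanishes for $l>1$.

In either case $\partial=0$, so $H_l(M)\neq0$. Since $M$ is a homotopy sphere, $l\geq n$. ∎

**Proposition 5.3.** *The group $W$ is finite. Its longest element $w_0$ satisfies $m(w_0)=d$, and $D_{w_0}[x_0]$ represents $[L]$. For every $K$ as above,*
$$H_*(M(K))\cong\bigoplus_{w\in W}H_{*-m(w)}\big(K,K^{\mathrm{Des}(w)}\big).\tag{5.3}$$
*Finally, $\Delta$ is contractible, and $H_*(\Delta,\Delta^J)=0$ for $\emptyset\ne J\subsetneq S$.*

*Proof.* Since $q\ge2$, Lemma 5.2 covers all degrees up to $d$. So exactly one element $w_0$ has $m(w_0)=d$, and $D_{w_0}[x_0]$ represents $[L]$.

Let $s\in S$. As $m_s\le d$, the class $D_s[x_0]$ of a fibre of $p_s$ is nonzero. By Poincaré duality, some $\xi\in H_{d-m_s}(L)$ has intersection number one with it. Then $p_{s*}\xi=[L_s]$, so $D_s\xi=[L]$.

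By Lemma 5.2, $\xi$ comes from $A$. Hence $D_{w_0}\in D_sA$, which means $s\in\mathrm{Des}(w_0)$. A Coxeter group with an element having every generator as a descent is finite, and that element is the longest one.

Thus $A$ vanishes above degree $d$, and $Q$ is acyclic. Now (5.1) and (5.2) give (5.3).

Take $K=\Delta$. The terms $w=1$ and $w=w_0$ contribute $H_0(\Delta)$ and $H_q(\Delta,\partial\Delta)$, which exhaust $H_*(M)$. Every $J\subset S$ is the descent set of the longest element of $W_J$. This gives the stated vanishing.

Lastly, $\Phi(x_0,\cdot)$ exhibits $\Delta$ as a retract of $M$. The inclusion is null-homotopic because $q<n$, so $\Delta$ is contractible. ∎

## 6. The regular leaf is isoparametric

Let $\mathfrak a$ be the Euclidean reflection representation of the finite group $W$, of dimension $|S|$. Let $\mathcal C$ be its closed chamber, with interior $\mathcal C^\circ$. Identify each reflection $\alpha$ with its positive unit root, and write $\alpha(b)=\langle\alpha,b\rangle$.

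For $a\in X$ put $\mathfrak a_a=\operatorname{span}R_a$. The assignment $n_\alpha\mapsto\alpha$ is a $W_a$-equivariant isometry $T_a^1\to\mathfrak a_a$, by which we identify these spaces. Write $b=b'+b''\in\mathfrak a_a\oplus\mathfrak a_a^\perp$.

Every subspace spanned by at most two roots is some $\mathfrak a_a$. Indeed, its reflections generate a parabolic subgroup conjugate to some $W_J$ with $|J|\le2$, and such $J$ are admissible by (P1). Integrability of the fibres of $\Phi_a$ now gives
$$[\Gamma E_\alpha,\Gamma E_\beta]\subset\bigoplus_{\gamma\in\operatorname{span}(\alpha,\beta)}\Gamma E_\gamma,\tag{6.1}$$
where $\Gamma$ denotes smooth sections.

**Lemma 6.1.** $TL=\bigoplus_\alpha E_\alpha$.

*Proof.* The module $\sum_\alpha\Gamma E_\alpha$ is finitely generated, and it is involutive by (6.1). By Hermann's theorem [He], its orbits are immersed submanifolds with tangent spaces $\sum_\alpha E_\alpha$.

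By Proposition 5.3, the endpoint map on the galleries from $x_0$ of a reduced type for $w_0$ has mod 2 degree one. It is therefore onto $L$. So $L$ is a single orbit, and $\sum_\alpha E_\alpha=TL$. The sum is direct because $\sum_\alpha m_\alpha=m(w_0)=d$. ∎

Equip $L\times\mathcal C^\circ$ with the metric
$$\hat g=db^2+\sum_\alpha\alpha(b)^2g_\alpha ,$$
for which the $E_\alpha$ are mutually orthogonal. If $Y=\Phi_a^{-1}(z)$, call $Y\times\mathcal C^\circ$ a *slice* of rank $\dim\mathfrak a_a$. By (4.1), the map
$$Y\times\mathcal C^\circ\to V_z\oplus\mathfrak a_a^\perp,\qquad(x,b)\mapsto\iota_xb'+b''\tag{6.2}$$
is a local isometry. Thus slices are flat.

Choose a local frame $\xi_i\in E_{\alpha_i}$ of $TL$, orthonormal for $\bigoplus g_\alpha$. The fields $e_i=\xi_i/\alpha_i(b)$, together with a constant orthonormal basis $e_\mu$ of $\mathfrak a$, form an orthonormal frame for $\hat g$.

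**Lemma 6.2.** *The connection forms of this frame are pulled back from $L$. All slices are totally geodesic, and $\hat g$ is flat.*

*Proof.* A connection coefficient involves three frame vectors, hence at most three roots. If there are three linearly independent roots, it vanishes by (6.1) and Koszul's formula.

Otherwise all three vectors are tangent to a slice of rank at most two, and the coefficient can be computed in the model (6.2). There the frame vectors are $\theta_x(\xi_i)$ and $\iota_xe_\mu'+e_\mu''$, which depend only on $x$. So the connection forms vanish on the $e_\mu$, and their values on the $\xi_i$ are independent of $b$. This is the first assertion.

Next consider $\langle\nabla_ee',e_k\rangle$, where the frame vectors $e,e'$ are tangent to a given slice and $e_k$ is normal to it. If $e,e'$ carry two different roots, the three roots are independent and the coefficient vanishes.

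Otherwise $e,e'$ are tangent to a subslice of rank at most one. That subslice lies in a slice of rank at most two tangent to $e_k$. In the model (6.2) of the latter, the subslice is open in a linear subspace, by (P3). So the coefficient vanishes again. Hence slices are totally geodesic.

By the first assertion, the curvature forms $\Omega$ are pulled back from $L$. By the curvature symmetries, every component involving some $e_\mu$ then vanishes. For the other components, pair symmetry gives
$$\frac{\Omega_{kl}(\xi_i,\xi_j)}{\alpha_i(b)\alpha_j(b)}=\frac{\Omega_{ij}(\xi_k,\xi_l)}{\alpha_k(b)\alpha_l(b)}\qquad\text{for all }b\in\mathcal C^\circ .$$
The numerators do not depend on $b$. If they were nonzero at some point of $L$, unique factorization of polynomials would give $\{\alpha_i,\alpha_j\}=\{\alpha_k,\alpha_l\}$. All four vectors would then be tangent to one slice. That slice is flat and totally geodesic, a contradiction. ∎

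We have obtained a flat metric connection on the bundle $\mathcal E=\mathfrak a\oplus TL$ over $L$. By (4.1), constant sections $b\in\mathfrak a$ satisfy
$$\nabla_\xi b=\alpha(b)\,\xi\qquad(\xi\in E_\alpha).\tag{6.3}$$
Along each fibre $Y=\Phi_a^{-1}(z)$, the subbundle $\mathfrak a\oplus TY$ is parallel. The model (6.2) identifies it, with its connection, with the trivial bundle $Y\times(V_z\oplus\mathfrak a_a^\perp)$.

**Lemma 6.3.** *The flat bundle $\mathcal E$ has trivial holonomy.*

*Proof.* The regular part of $M$ is $L\times\operatorname{int}\Delta$. The singular strata of codimension two lie over the open faces $\Delta_s$ with $m_s=1$, and their meridians are the circle fibres of $p_s$. All other singular strata have higher codimension. Since $M$ is simply connected, these circles normally generate $\pi_1(L)$.

Along one such circle, $\mathcal E$ is spanned by the subbundles $\mathfrak a\oplus TY$ of the slices of rank at most two that contain it. Each of these has trivial holonomy. ∎

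Thus $\mathcal E=L\times V$ for a Euclidean space $V$. Let $\Psi_x:\mathfrak a\to\mathcal E_x=V$ be the inclusion. For $z\in L_a$ we also get a linear isometric embedding
$$I_z:V_z\oplus\mathfrak a_a^\perp\to V,\qquad I_z(\iota_xb'+b'')=\Psi_xb\quad\text{for all }x\in\Phi_a^{-1}(z).\tag{6.4}$$
Using local sections of $\Phi_a$, we see that $I_z$ depends smoothly on $z$.

**Proposition 6.4.** *For $b\in\mathcal C^\circ$, the map $x\mapsto\Psi_xb$ embeds $L$ as an isoparametric submanifold of $V$. Its sections are the $\Psi_x\mathfrak a$, its curvature distributions are the $E_\alpha$, and its Weyl group is $W$.*

*Proof.* By (6.3) the map is an immersion with normal spaces $\Psi_x\mathfrak a$. For $c\in\mathfrak a$, the normal field $\Psi_xc$ is parallel, with constant principal curvature $-\alpha(c)/\alpha(b)$ on $E_\alpha$. So the immersion is isoparametric. By [Te], it covers a compact embedded isoparametric submanifold $\bar L$.

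The argument of Lemma 6.3, applied to the parallel foliation of $V$, shows that $\pi_1(\bar L)$ is normally generated by curvature circles. By (P3) and (6.4), every leaf of each $E_s$ maps injectively onto a curvature sphere. So every lift of a curvature circle is closed, and the covering is trivial. ∎

The focal maps of this submanifold are the $p_J$, because both have as fibres the leaves of $\bigoplus_{\alpha\in W_J}E_\alpha$. This proves the second assertion of Theorem B.

The focal maps define $p_J$ for *all* $J\subset S$, and their fibres satisfy (P4). Hence Lemma 5.1 and formula (5.3) now hold without the admissibility restriction.

## 7. An acyclic filling

We show that $M$ bounds a stably parallelizable $\mathbb F$-acyclic manifold.

**Step 1: filling the section.** Fix $s_1\in S$ and a smooth defining function $\rho:\Delta\to[0,\infty)$ for the face $\Delta_{s_1}$. Put
$$\Delta'=\{(a,t)\in\Delta\times\mathbb R:0\le t\le\rho(a)\}.$$
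This is a manifold with corners. Its faces are $\{t=0\}=\Delta$, the face $\Delta'_{s_1}=\{t=\rho(a)\}$, and the faces $\Delta'_s=\{a\in\Delta_s\}$ for $s\ne s_1$.

Pushing $t$ up to $\rho(a)$ preserves every $\Delta_s'$. So the pair $(\Delta',\Delta'^J)$ is homotopy equivalent to $(\Delta,\Delta)$ if $s_1\in J$, and to $(\Delta,\Delta^J)$ otherwise. In the second case $J\neq S$. By Proposition 5.3 and (5.3),
$$M(\Delta')\text{ is }\mathbb F\text{-acyclic.}\tag{7.1}$$

Label the faces of $\Delta'$ by the generators of $W\times\mathbb Z/2$, assigning the new generator to $\{t=0\}$. A smooth manifold with corners labelled in this way by finite Coxeter groups has a smooth reflection orbifold structure, unique up to isotopy ([D1, §17], [D2, §1]).

Reflecting $\Delta'$ therefore gives a closed smooth $(W\times\mathbb Z/2)$-manifold $Z$. By uniqueness, the wall of $\mathbb Z/2$ is $W$-equivariantly diffeomorphic to $X$, with chamber $\Delta$. This wall bounds $Z_+=W\Delta'$. The quotient $Z/W$ is the double of $\Delta'$ along $\Delta$, so it is contractible.

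**Step 2: invariant equations for $Z$.** Choose an invariant metric on $Z$, and use the notation $T_a^1\cong\mathfrak a_a$ as before. There is a smooth $W$-equivariant map $f:Z\to\mathfrak a$ with two properties for each positive root $\alpha$:

* $\alpha\circ f>0$ on the side of the wall of $\alpha$ containing $\Delta'$;
* $\alpha\circ f$ has positive derivative in the direction $n_\alpha$ along that wall.

To construct $f$ near a point $a$ of the $W$-chamber, choose $b_a\in\mathcal C$ with stabilizer $W_a$. Send $\exp_av$ to $b_a$ plus the $T^1_a$-component of $v$, and extend equivariantly. Patching with an invariant partition of unity preserves both properties.

It follows that $f$ maps the chamber into $\mathcal C$ and preserves stabilizers. By equivariance, $df(n_\alpha)$ is a positive multiple of $\alpha$. So $df$ maps $T_a^1$ isomorphically onto $\mathfrak a_a$.

Next, choose a smooth $W$-invariant map $u:Z\to\mathbb R^k$ that separates orbits and whose derivative is injective on each $(T_aZ)^{W_a}$. For example, compose an equivariant embedding into a representation with generators of its invariant polynomials. Include among the coordinates of $u$ an invariant function $\tau$ with regular value $0$ and $Z_+=\{\tau\ge0\}$.

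Then $(f,u)$ embeds $Z$ equivariantly in $\mathfrak a\times\mathbb R^k$. Since $du$ vanishes on $T^1_a$, the tangent space at $a$ contains $\mathfrak a_a\times0$. Hence every stabilizer acts trivially on the normal space.

The normal bundle is therefore pulled back from the contractible space $Z/W$. So it has an invariant framing, which we may take smooth by approximating and averaging. An equivariant tubular neighbourhood now gives a $W$-invariant submersion $h$ to a Euclidean space, defined near $Z$, with $Z=h^{-1}(0)$.

**Step 3: the filling.** Foliate $V\times\mathbb R^k$ by the parallel foliation of Proposition 6.4 times points. This foliation is polar, with section $\mathfrak a\times\mathbb R^k$ and Weyl group $W$.

By (P5), $h$ extends to a smooth basic map $\hat h$. This map is a submersion, since its restriction to every section is one. Hence
$$\widehat Z=\hat h^{-1}(0)=\{(\Psi_xf(a),u(a)):x\in L,\ a\in Z\}$$
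is a closed smooth submanifold with trivial normal bundle.

The coordinate $\tau$ has $0$ as a regular value on $\widehat Z$, because it does on $Z$. So $\widehat Z_+=\widehat Z\cap\{\tau\ge0\}$ is a compact stably parallelizable $(n+1)$-manifold. As $u$ separates orbits and $f$ preserves stabilizers, $\widehat Z_+$ is homeomorphic to $M(\Delta')$. For the same reasons, the map
$$G:M=M(\Delta)\to\partial\widehat Z_+,\qquad G(\Phi(x,a))=(\Psi_xf(a),u(a))\quad(a\in\Delta)$$
is a homeomorphism.

**Lemma 7.1.** *The map $G$ is a diffeomorphism.*

*Proof.* Fix $a\in\Delta$. On a small ball in $T_aX$, write $f\circ\exp_a=f'+f''$, with values in $\mathfrak a_a\oplus\mathfrak a_a^\perp$. The maps $f''$ and $u\circ\exp_a$ are $W_a$-invariant. So is the 1-form $\eta=\langle f',\cdot\rangle$, defined using the Euclidean metric of $T_aX\supset\mathfrak a_a$.

By (P5), these extend to smooth basic objects $\hat f''$, $\hat u$, $\hat\eta$ on a tube about $L_a$. Identify this tube with a normal disk bundle by $\exp$.

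Restrict $\hat\eta$ to each fibre $\nu_z$, and let $\hat f'$ be its Euclidean dual. At a regular point $\iota_xb$ this vector is orthogonal to the leaf in $\nu_z$, hence tangent to $\iota_x(T_aX)$. So $\hat f'(\iota_xb)=\iota_xf'(b)$, and by continuity this holds everywhere. By (6.4),
$$G(\exp_zv)=\big(I_z(\hat f'(v)+\hat f''(v)),\ \hat u(v)\big).$$
Thus $G$ is smooth.

Every tangent vector of $M$ at $z\in L_a$ can be written as $d\Phi_a(\xi)+\iota_xb$. Here $x\in\Phi_a^{-1}(z)$, the vector $b$ lies in the tangent cone of $\Delta$ at $a$, and $\xi=\sum_{\alpha\notin R_a}\xi_\alpha\in T_xL$. By (6.3), its image under $dG$ is
$$\Big(\sum_{\alpha\notin R_a}\alpha(f(a))\,\xi_\alpha+\Psi_x\,df(b),\ \ du(b)\Big).$$

We have $V=T_xL\oplus\Psi_x\mathfrak a$, the numbers $\alpha(f(a))$ in the sum are nonzero, and $(f,u)$ is an immersion. So this image vanishes only if $\xi=0$ and $b=0$. Hence $G$ is a bijective immersion between $n$-manifolds. ∎

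**End of the proof of Theorem B.** By (7.1) and Lemma 7.1, $M$ bounds the stably parallelizable $\mathbb F$-acyclic manifold $\widehat Z_+$. This manifold is also rationally acyclic.

A stable framing gives a degree one normal map $(\widehat Z_+,M)\to(D^{n+1},\mathbb S^n)$ that is a homotopy equivalence on the boundary. Its surgery obstruction vanishes when $n+1$ is odd. Otherwise the obstruction is one eighth of the signature, or the Arf invariant of a quadratic form on the middle mod 2 cohomology [KM, Br]. Both vanish, because the groups on which the forms are defined are zero.

So $M$ bounds a contractible manifold. Since $n\ge5$, the h-cobordism theorem gives $M\cong\mathbb S^n$. ∎
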